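\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Isotopy finiteness for surfaces with bounded total curvature]{An isotopy finiteness theorem for surfaces in $\R^3$ with bounded total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that closed embedded surfaces in $\R^3$ with $\int|A|^2\le\Lambda$ fall into finitely many isotopy classes. More precisely, each of them is isotopic to a normal surface in a triangulation with at most $C\Lambda$ tetrahedra. The proof rests on an integral estimate for a graphical radius which allows many sheets to lie arbitrarily close together. As applications, we bound the number of isotopy classes, and we show that the Willmore energy of a knotted torus controls the crossing number of the knot polynomially and its hyperbolic volume linearly. The linear bounds have the optimal order, and finiteness fails in $\R^4$.
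\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma\subset\R^3$ be a closed connected smoothly embedded surface of genus $g$. Its total curvature and its Willmore energy are
$$E(\Sigma)=\int_\Sigma|A|^2d\mu,\qquad W(\Sigma)=\frac14\int_\Sigma H^2d\mu .$$
They are M\"obius invariant, and $E=4W+8\pi(g-1)$. Thus a bound for $E$ is a bound for the Willmore energy and the genus. We ask whether it also bounds the way in which $\Sigma$ is knotted.

The classical results on this question come from Morse theory. Langevin and Rosenberg \cite{LR} showed that a knotted torus has total absolute Gauss curvature at least $16\pi$. In general the infimum of this integral over the tori around a knot $K$ is $8\pi b(K)$, where $b(K)$ is the bridge number; see Kuiper and Meeks \cite{KM}. It follows that $W\ge4\pi b(K)$. But infinitely many knots have bridge number two, so this gives no finiteness. Finiteness is known for energies which prevent self-contact. Freedman, He and Wang \cite{FHW} proved it for the M\"obius energy of curves, and Kolasi\'nski, Strzelecki and von der Mosel \cite{KSM} proved it for several supercritical nonlocal energies of submanifolds.

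Another approach is compactness. Langer \cite{L} treated immersions with $A\in L^p$, $p>2$. The case $p=2$ was developed by Simon \cite{Si}, Toro \cite{To}, and M\"uller and \v Sver\'ak \cite{MS}, and led to compactness below $8\pi$ \cite{KS,KL} and to bubble tree convergence above it \cite{CL}. Sun and Zhou \cite{SZ} estimated the isothermal radius of a surface with bounded area and small total curvature, and deduced that each connected piece of it is one almost flat disk. These theorems concern immersions. At large energy a limit of embeddings may have coinciding sheets and degenerate necks, and it does not record the isotopy type. In $\R^4$ there are indeed infinitely many knotted tori with bounded area and curvature (Remark \ref{four}). As far as we know, finiteness in $\R^3$ has remained open, and it was not known whether the tori around two-bridge knots can all be given bounded energy.

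We settle this question. In place of the isothermal radius we use a radius which sees all the sheets in a ball at once and puts no restriction on the distances between them.

\begin{defn}[Graphical radius]\label{radius}
A set $G\subset\R^3$ is \emph{$\eta$-graphical} if there is a unit vector $n$ such that $|\langle p-q,n\rangle|\le\eta|p-q|$ for all $p,q\in G$. An open ball $B$ is \emph{$(\eta,m)$-good} for $\Sigma$ if $\Sigma\cap B$ is a disjoint union of at most $m$ relatively closed $\eta$-graphical sets, called its \emph{pieces}. The \emph{$(\eta,m)$-graphical radius} of $\Sigma$ at $x\in\R^3$ is
$$h(x)=\sup\{r\mid B(x,r)\text{ is }(\eta,m)\text{-good for }\Sigma\}.$$
\end{defn}

No pointwise lower bound for $h$ follows from a bound for $E$. We prove instead a scale invariant integral bound, which holds after an isotopy.

\begin{prop}\label{estimate}
For each $\eta\in(0,\frac1{100}]$ there is $C=C(\eta)$ with the following property. Every $\Sigma$ with $E(\Sigma)\le\Lambda$ is isotopic to a smooth surface in $B(0,2)$ whose $(\eta,C\Lambda)$-graphical radius satisfies
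$$\int_{[-4,4]^3}h^{-3}dx\le C\Lambda .$$
\end{prop}

The integral counts the cells of a mesh of local size $h$. We call a polyhedral surface \emph{normal} with respect to a linear triangulation if it misses the vertices and meets each tetrahedron in finitely many disjoint plane sections. These triangles and quadrilaterals are its \emph{normal disks}.

\begin{thm}[Normal form theorem]\label{main}
There is an absolute constant $C$ such that every closed connected embedded surface $\Sigma\subset\R^3$ with $\int_\Sigma|A|^2d\mu\le\Lambda$ is isotopic to a polyhedral surface $\Sigma^*$ in the interior of a cube with the following properties.
\begin{enumerate}[$1)$]
\item $\Sigma^*$ is normal with respect to a linear triangulation of the cube with at most $C\Lambda$ tetrahedra.
\item Each tetrahedron contains at most $C\Lambda$ normal disks of $\Sigma^*$.
\end{enumerate}
\end{thm}

Our first application is the finiteness theorem.

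\begin{thm}\label{finite}
The number $\mathcal N(\Lambda)$ of isotopy classes of closed connected embedded surfaces in $\R^3$ with $\int|A|^2\le\Lambda$ is finite. There are absolute constants $c,C>0$ such that, for large $\Lambda$,
$$e^{c\Lambda}\le\mathcal N(\Lambda)\le e^{C\Lambda\log\Lambda}.$$
\end{thm}

For the second application, let $W(K)$ be the infimum of the Willmore energy over the smooth tori that bound a solid torus whose core has the knot type $K$.

\begin{thm}\label{knots}
There are absolute constants $c,C>0$ such that the following hold.
\begin{enumerate}[$1)$]
\item Every knot $K$ can be realized by a polygon with at most $CW(K)^2$ edges. Its crossing number is therefore at most $CW(K)^4$.
\item If $K$ is hyperbolic, then $\operatorname{vol}(S^3\setminus K)\le CW(K)$.
\item The two-bridge knot $K_n$ with Conway notation $(2,\dots,2)$, of length $2n$, satisfies $cn\le W(K_n)\le Cn$ and $\operatorname{vol}(S^3\setminus K_n)\ge c(n-1)$.
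\end{enumerate}
\end{thm}

By part $3)$, the linear order in part $2)$ is optimal, and so is the order of the number of tetrahedra in Theorem \ref{main}. We do not compute the constants, and we do not claim that the exponents in part $1)$ or the factor $\log\Lambda$ are optimal.

The analytic input is the result of \cite{SZ}, together with the idea, used there, of feeding a compactness theorem back into a radius estimate. Here this removes the area hypothesis, which is what makes our bounds linear. Several other ideas are borrowed. Averaging preserves the order of sheets, as in the threshold dynamics of \cite{MBO}. The local feature size and the counting of graded meshes come from computational geometry \cite{BEG,Ru,MPS}. The observation that almost all cells cut out by a normal surface are products goes back to Kneser; see \cite{Ma}.

The paper is organized as follows. Section \ref{sec:prelim} collects the tools. In Section \ref{sec:flat} we show that sheets with small total curvature are flat, whatever their number. In Section \ref{sec:radius} we prove Proposition \ref{estimate}, and in Section \ref{sec:normal} we prove Theorem \ref{main}. Sections \ref{sec:count} and \ref{sec:knots} contain the two applications.

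\section{Preliminaries and Notations}\label{sec:prelim}

A surface is smooth, closed, connected and embedded in $\R^3$ unless we say otherwise, and $\nu$ is its outer unit normal. Isotopic means ambient isotopic through homeomorphisms of $\R^3$. We write $B(x,r)$ for an open ball of $\R^3$, $D_s$ for the open disk of radius $s$ about $0\in\R^2$, and $x=(x',x_3)$. Constants $c,C$ are absolute unless a dependence is indicated. A \emph{sheet} of an open ball $B$ is a connected component of $\Sigma\cap B$.

\subsection{Surfaces with small total curvature}
An \emph{$\eta$-chart of radius $s$ at $p\in\Sigma$} is a map $\varphi:D_s\to\Sigma$ with $\varphi(0)=p$ such that, for some linear isometry $I:\R^2\to\R^3$ and all $z,w\in D_s$,
$$(1+\eta)^{-1}|z-w|\le|\varphi(z)-\varphi(w)|\le(1+\eta)|z-w|,\qquad|\varphi(z)-p-Iz|\le\eta s .$$

\begin{thm}[\cite{SZ,BZ}]\label{small}
For $V,\eta>0$ there is $\varepsilon=\varepsilon(V,\eta)>0$ with the following property. If the sheet of $B(p,4s)$ through $p$ has area at most $Vs^2$ and total curvature at most $\varepsilon$, then there is an $\eta$-chart of radius $s$ at $p$.
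\end{thm}

Indeed, by the density drop \cite[Corollary 5.3]{SZ}, the sheet of $B(p,2s)$ through $p$ has area at most $(1+o(1))\pi(2s)^2$ as $\varepsilon\to0$. By \cite[Theorem 1.1]{BZ}, a surface with this area bound and small $\int H^2$ is parametrized in $B(p,(2-o(1))s)$ by a $(1+o(1))$-bi-Lipschitz map of a disk, close to an isometry. We recenter this map at $p$ and restrict it.

Let $\eta\le\frac1{100}$. The set $\varphi(D_{3s/4})$ is open in $\Sigma$ and its boundary lies outside $B(p,s/2)$. Hence the image of the chart contains the sheet of $B(p,s/2)$ through $p$, and in particular the intrinsic ball of radius $s/2$ about $p$. Two points $q,q'$ of the image are joined by the image of a segment, so the intrinsic distance satisfies
\begin{equation}\label{chord}
d_\Sigma(q,q')\le(1+\eta)^2|q-q'| .
\end{equation}

\subsection{Monotonicity formula}
We have $E\ge2W\ge8\pi$. Simon's monotonicity formula \cite[(1.3)]{Si} gives
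\begin{equation}\label{area}
\mu(\Sigma\cap B(x,r))\le CE(\Sigma)r^2\qquad\text{for all }x\in\R^3,\ r>0 .
\end{equation}

\subsection{Signed distances and graphs}
A sheet $S$ of $B$ divides $B$ into two connected sides, and $\nu$ points into the same side along all of $S$. Define $f_S:B\to\R$ to be $\dist(\cdot,S)$ on that side and $-\dist(\cdot,S)$ on the rest of $B$. This function is $1$-Lipschitz. If $z\in S$ is a nearest point to $y$, then
\begin{equation}\label{nearest}
y-z=f_S(y)\nu(z).
\end{equation}
So $f_S(y)$ does not change if we pass to a smaller ball and a smaller sheet, provided that they still contain $y$ and $z$.

The next lemma is where embeddedness and codimension one enter.

\begin{lemma}\label{order}
Let $S\ne S'$ be sheets of $B(x,R)$ which meet $B(x,R/4)$, and let $\pi$ be a probability measure on $B(x,R/4)$. Then $\int f_S\,d\pi$ and $\int f_{S'}\,d\pi$ do not both vanish.
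\end{lemma}

\begin{proof}
Let $U$ be the side of $S$ not containing $S'$, and $U'$ the side of $S'$ not containing $S$. The sets $U\cup S$ and $U'\cup S'$ are disjoint. Choose $f=\pm f_S$ and $f'=\pm f_{S'}$ so that $f<0$ on $U$ and $f'>0$ on $U'$. Let $y\in B(x,R/4)$; both distances from $y$ are attained. If $y$ lies in neither set, then $f(y)>0>f'(y)$. If $y\in U\cup S$, a shortest segment from $y$ to $S'$ meets $S$ first, so $0\ge f(y)>f'(y)$. The case $y\in U'\cup S'$ is symmetric. Thus $f>f'$ on $B(x,R/4)$.
\end{proof}

\begin{lemma}\label{graph}
Let $\eta\le\frac1{100}$, and let $G$ be a piece of an $(\eta,m)$-good ball $B(x,R)$, with direction $n$. Then at each point of $G$ the normal $\nu$ is within $2\eta$ of $n$ or of $-n$. If $p\in G\cap B(x,R/2)$, the part of $G$ over the disk of radius $R/4$ about $p$ in $p+n^\perp$ is a smooth graph over this whole disk, with slope at most $2\eta$.
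\end{lemma}

\begin{proof}
The pieces are open in $\Sigma$, and the first assertion follows by differentiation. So the projection of $G$ along $n$ is an injective local diffeomorphism. The lift of a radius of the disk has slope at most $2\eta$, and cannot approach $\partial B(x,R)$. Since $G$ is closed in the ball, every radius lifts completely.
\end{proof}

A ball contained in a good ball is good. Therefore $h$ is positive and $1$-Lipschitz. By Lemma \ref{graph}, a ball containing all of $\Sigma$ is not good, so $h$ is finite.

\section{Flatness of the sheets without an area bound}\label{sec:flat}

The bound \eqref{area} would give only a threshold $\varepsilon$ depending on $\Lambda$ in Theorem \ref{small}. We now show that the conclusion of that theorem at one scale supplies its area hypothesis at the next.

\begin{prop}\label{charts}
For $0<\eta\le10^{-6}$ there is $\varepsilon(\eta)>0$ such that, whenever $p\in\Sigma$ and $\int_{B(p,20s)}|A|^2d\mu\le\varepsilon(\eta)$, there is an $\eta$-chart of radius $s$ at $p$.
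\end{prop}

\begin{proof}
Since $\Sigma$ is smooth and compact, the assertion holds at all $p$ when $s$ is small. Assume that it holds for the radius $s$, and let $\int_{B(p,40s)}|A|^2d\mu\le\varepsilon(\eta)$. Then there is an $\eta$-chart of radius $s$ at every point of $\Sigma\cap B(p,20s)$.

Let $\gamma$ be a minimizing unit speed geodesic of length $10s$ starting at $p$. Put $q_j=\gamma(js/4)$ and $v_j=q_{j+1}-q_j$. By \eqref{chord} in the chart at $q_j$,
$$(1+\eta)^{-2}\frac s4\le|v_j|\le\frac s4,\qquad|v_j+v_{j-1}|\ge(1+\eta)^{-2}\frac s2 .$$
The parallelogram law gives $|v_j-v_{j-1}|\le\sqrt\eta\,s$. Hence
$$|q_{40}-p|\ge40|v_0|-780\sqrt\eta\,s>9s .$$
So the intrinsic sphere of radius $10s$ about $p$ misses $B(p,8s)$. The sheet $S$ of $B(p,8s)$ through $p$ therefore lies in the intrinsic ball of radius $10s$.

By the charts, each intrinsic ball of radius $s/2$ centered in $B(p,20s)$ has area at most $4s^2$, and it is covered by $N_0$ intrinsic balls of radius $s/4$, with $N_0$ absolute. By induction on $j\le40$, the intrinsic ball of radius $js/4$ about $p$ is covered by $N_0^j$ such balls. Thus $S$ has area at most $Vs^2$, where $V=4N_0^{40}$.

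We take $\varepsilon(\eta)=\varepsilon(V,\eta)$. Theorem \ref{small} then gives a chart of radius $2s$ at $p$. Doubling repeatedly, we reach every radius.
\end{proof}

\begin{cor}\label{sheets}
Let $\eta\le10^{-6}$ and $\int_{B(x,10^4r)}|A|^2d\mu\le\varepsilon(\eta)$. Then:
\begin{enumerate}[$(a)$]
\item two points of $B(x,10r)$ which lie in one sheet of $B(x,100r)$ lie in one sheet of $B(x,30r)$;
\item if $S$ is a sheet of $B(x,100r)$, $p\in S\cap B(x,3r)$ and $0<s\le10r$, there is a unit vector $n$ with
$$|f_S(y)-\langle y-p,n\rangle|\le24\eta s\qquad\text{for }y\in B(p,s);$$
\item at most $CE(\Sigma)$ sheets of $B(x,100r)$ meet $B(x,3r)$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $S$ be a sheet of $B(x,100r)$ and $p\in S\cap B(x,10r)$. There are charts at $p$ of every radius up to $220r$, and the largest one covers $S$. So \eqref{chord} holds on $S$, which gives $(a)$. A sheet meeting $B(x,3r)$ contains the image of a chart of radius $r$, so it has area at least $r^2$. Now $(c)$ follows from \eqref{area}.

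For $(b)$, let $\varphi$ be a chart of radius $8s$ at $p$, and let $n$ be a unit normal of $I(\R^2)$. The image of $\varphi$ lies in $S$. It contains $S\cap B(p,3s)$, because by \eqref{chord} these points are within intrinsic distance $4s$ of $p$. Hence
$$\big||f_S(y)|-|\langle y-p,n\rangle|\big|\le8\eta s\qquad\text{on }B(p,s).$$
In particular $f_S$ has constant sign on each of the caps $\{y\in B(p,s)\mid\pm\langle y-p,n\rangle>8\eta s\}$. The projection of $\varphi-p$ to $I(\R^2)$ is within $8\eta s$ of $I$, so it has degree one over the points near $0$. A generic segment parallel to $n$, passing near $p$ and joining the two caps, therefore crosses $S$ transversally an odd number of times. So the two signs are opposite, and $(b)$ holds for $n$ or for $-n$.
\end{proof}

\section{Estimate of the graphical radius}\label{sec:radius}

We first smooth all sheets at the scale where the total curvature is small. We then shorten the necks, in which this scale runs through many orders of magnitude.

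\subsection{Averaging the signed distance}
Let $r:\R^3\to(0,\infty)$ be $\frac1{100}$-Lipschitz. We call $\Sigma$ \emph{$r$-tame} if Corollary \ref{sheets}$(a)$ holds at every $x$ with $r=r(x)$. For $x\in\R^3$ and $\tau\in[0,1]$, let $\pi_{x,\tau}$ be a probability measure on $\overline B(x,r(x))$, with $\pi_{x,0}=\delta_x$. Put
$$F_S(x,\tau)=\int f_S\,d\pi_{x,\tau},\qquad
\Sigma_\tau=\{x\mid F_S(x,\tau)=0\text{ for some sheet }S\text{ of }B(x,50r(x))\}.$$
Then $\Sigma_0=\Sigma$. For $x_0\in\R^3$ we write $r_0=r(x_0)$, and we let $\mathcal S(x_0)$ be the finite set of sheets of $B(x_0,100r_0)$ which meet $B(x_0,3r_0)$.

\begin{lemma}\label{average}
Let $\Sigma$ be $r$-tame.
\begin{enumerate}[$(a)$]
\item $\Sigma_\tau\cap B(x_0,r_0)$ is the disjoint union of the zero sets of $F_S(\cdot,\tau)$ in $B(x_0,r_0)$, for $S\in\mathcal S(x_0)$.
\item Suppose that, for every $x_0$ and $S\in\mathcal S(x_0)$, the function $F_S$ is continuous on $B(x_0,r_0)\times[0,1]$. Suppose also that each of its zeros has a neighborhood on which $x\mapsto F_S(x,\tau)-\langle x,n\rangle$ is $\frac1{10}$-Lipschitz, for some fixed unit vector $n$. Then $\Sigma_1$ is isotopic to $\Sigma$.
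\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in B(x_0,r_0)$ we have $\overline B(x,r(x))\subset B(x_0,3r_0)$ and
$$B(x_0,30r_0)\subset B(x,50r(x))\subset B(x_0,100r_0).$$
If $F_S(x,\tau)=0$, then $f_S$ has a zero in $\overline B(x,r(x))$. So only sheets meeting $B(x_0,3r_0)$ matter. By tameness, such sheets of $B(x,50r(x))$ correspond bijectively to the elements of $\mathcal S(x_0)$, and corresponding sheets agree in $B(x_0,10r_0)$. By \eqref{nearest} they have the same signed distance on $B(x_0,3r_0)$. The zero sets are disjoint by Lemma \ref{order}. This proves $(a)$.

Under the assumptions of $(b)$, the set $\{(x,\tau)\mid x\in\Sigma_\tau\}$ is closed by $(a)$. It is bounded because $\dist(x,\Sigma)\le r(x)$ on it. Fix $\tau_1$. Cover $\Sigma_{\tau_1}$ by finitely many balls $U_j$ such that, for $\tau$ near $\tau_1$, the set $\Sigma_\tau\cap U_j$ is the zero set of a single function $F_j(\cdot,\tau)$ satisfying the Lipschitz condition with a vector $n_j$. Near a point of $\Sigma_{\tau_1}\cap U_i\cap U_j$ the functions $F_i$ and $F_j$ agree, since they come from the same sheet. Then $|n_i-n_j|\le\frac15$.

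A partition of unity gives a smooth vector field $X=\sum\chi_jn_j$ near $\Sigma_{\tau_1}$, and each $F_j(\cdot,\tau)$ increases along its flow at rate at least $\frac12$. The flow defines a collar $\Sigma_{\tau_1}\times(-\delta,\delta)$. For $\tau$ near $\tau_1$, the set $\Sigma_\tau$ is a graph in this collar depending continuously on $\tau$. Sliding along the flow lines gives an isotopy from $\Sigma_{\tau_1}$ to $\Sigma_\tau$. We conclude by the compactness of $[0,1]$.
\end{proof}

\subsection{Smoothing}
From now on $E(\Sigma)\le\Lambda$. For a finite set $P$ with at least two points, let $\ell(x)$ be the distance from $x$ to the second nearest point of $P$. This is the local feature size of $P$. It is positive and $1$-Lipschitz.

\begin{lemma}\label{points}
For $0<\varepsilon<8\pi$ there is a set $P\subset\Sigma$ of at most $2\Lambda/\varepsilon+2$ points, with $\diam P=\diam\Sigma$, such that
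$$\int_{B(x,\ell(x)/12)}|A|^2d\mu\le\varepsilon\qquad\text{for all }x\in\R^3 .$$
\end{lemma}

\begin{proof}
For $p\in\Sigma$, let $\rho(p)$ be the largest radius for which $B(p,\rho(p))$ carries total curvature at most $\varepsilon$. The closed ball carries at least $\varepsilon$. Choose disjoint closed balls $\overline B(p_j,\rho(p_j))$ successively, each with radius at most twice the infimum of the radii still available. This stops after at most $\Lambda/\varepsilon$ steps. Every $\overline B(p,\rho(p))$ then meets a chosen ball with $\rho(p_j)\le2\rho(p)$.

Since $\Sigma$ is connected and $E(\Sigma)>\varepsilon$, there is $p_j'\in\Sigma$ with $|p_j'-p_j|=\rho(p_j)$. Let $P$ consist of all $p_j$ and $p'_j$ and two points realizing $\diam\Sigma$. Then $\ell\le5\rho$ on $\Sigma$. If $B(x,\ell(x)/12)$ contains a point $p\in\Sigma$, then $\rho(p)\ge\frac{11}{60}\ell(x)>\frac16\ell(x)$. So this ball lies in $B(p,\rho(p))$.
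\end{proof}

Regularizing $\ell$, we fix a smooth function $r$ with
\begin{equation}\label{r}
\tfrac12\cdot10^{-6}\ell\le r\le2\cdot10^{-6}\ell,\qquad|\nabla r|\le\tfrac1{100}.
\end{equation}

\begin{lemma}\label{smooth}
For every $\eta_1>0$ there is $\varepsilon=\varepsilon(\eta_1)$ such that, with $P$ and $r$ as above, $\Sigma$ is isotopic to a smooth surface $\Sigma_1$ with the following properties.
\begin{enumerate}[$(a)$]
\item Every ball $B(x,r(x))$ is $(\eta_1,C\Lambda)$-good for $\Sigma_1$.
\item The ball $\overline B(x,r(x))$ meets $\Sigma$ if $x\in\Sigma_1$, and meets $\Sigma_1$ if $x\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta_0$ be a small multiple of $\min\{\eta_1,10^{-6}\}$, and take $\varepsilon<8\pi$ below the threshold of Proposition \ref{charts} for $\eta_0$. Corollary \ref{sheets} applies at every $x$ with $r=r(x)$. In particular $\Sigma$ is $r$-tame. Let $\psi$ be a smooth radial probability density supported in the unit ball. We use the measures for which
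$$F_S(x,\tau)=G_S(x,\tau r(x)),\qquad G_S(y,s)=\int f_S(y+sz)\psi(z)\,dz .$$

Let $S\in\mathcal S(x_0)$, and let $(x_1,\tau_1)$ be a zero of $F_S$ with $x_1\in B(x_0,r_0)$. If $\tau_1=0$, then $x_1\in S$. Since $f_S$ is smooth near $S$, the gradient $\nabla_xF_S$ is continuous near $(x_1,0)$ and equals $\nu(x_1)$ there.

If $\tau_1>0$, put $s_1=\tau_1r(x_1)$. There is $p\in S$ with $|p-x_1|\le s_1$. By Corollary \ref{sheets}$(b)$, $f_S$ differs from an affine function $\langle\cdot-p,n\rangle$ by at most $C\eta_0s_1$ on $B(p,8s_1)$. Convolution with a radial kernel reproduces affine functions. Differentiating the kernel, we get
$$|\nabla_yG_S-n|+|\partial_sG_S|\le C\eta_0\qquad\text{for }y\in B(x_1,4s_1),\ \tfrac12s_1\le s\le2s_1 .$$
Hence $|\nabla_xF_S-n|\le C\eta_0$ on $B(x_0,r_0)\cap B(x_1,4s_1)$ for $\tau$ near $\tau_1$. By Lemma \ref{average}, $\Sigma_1$ is isotopic to $\Sigma$.

For $\tau_1=1$ the last estimate holds on all of $B(x_0,r_0)$. So the zero set of $F_S(\cdot,1)$ in this ball is smooth and $C\eta_0$-graphical. Together with Lemma \ref{average}$(a)$ and Corollary \ref{sheets}$(c)$, this proves $(a)$.

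The first half of $(b)$ follows from the definition of $\Sigma_1$. For the second half, let $x_0\in\Sigma$ and let $S$ be the sheet through $x_0$. Corollary \ref{sheets}$(b)$ with $s=10r_0$ shows that $F_S(\cdot,1)$ has opposite signs at $x_0\pm\frac12r_0n$.
\end{proof}

\subsection{Shortening the necks}
Inside a neck the sheets may turn through any angle, and sheets which miss the center may appear at many different scales. Neither phenomenon carries topology. We put $c_0=10^{-7}$.

\begin{lemma}\label{neck}
For every $\eta\in(0,\frac1{100}]$ there are $\eta_1\in(0,\eta)$ and $L>16$ with the following property. Let $b\ge La>0$. Suppose that a surface $\Sigma$ meets each sphere $\partial B(0,t)$ with $a\le t\le b$, and that $B(x,c_0|x|)$ is $(\eta_1,m)$-good whenever $a\le|x|\le b$. Then there are a smooth surface $\Sigma'$ isotopic to $\Sigma$, and a linear similarity $T$ of ratio $b/(La)$, such that:
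\begin{enumerate}[$(a)$]
\item $\Sigma'=\Sigma$ outside $B(0,b/4)$, and $\Sigma'=T(\Sigma)$ in $T(B(0,4a))$;
\item $B(x,c_0|x|/2)$ is $(\eta,Cm)$-good for $\Sigma'$ whenever $b/L\le|x|\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a small parameter $\omega$, to be chosen in terms of $\eta$. We then take $L_0=L_0(\omega)$ large and $\eta_1$ small in terms of $\omega$. Put $a_1=L_0a$ and $b_1=b/L_0$.

\smallskip
\emph{Step 1. The sheets are almost parallel.}
We claim that $\nu(p)$ is within $\omega$ of $\nu(q)$ or $-\nu(q)$ whenever $p,q\in\Sigma$, $a_1\le|p|,|q|\le b_1$ and $\frac1{10}\le|q|/|p|\le10$.

Suppose not, and rescale so that $|p|=1$. The affine tangent planes $\Pi_p$ and $\Pi_q$ make an angle at least $\omega$. So they have a common point $y$ with $1\le|y|\le C/\omega$. Join $p$ to $y$ in $\Pi_p$, and $q$ to $y$ in $\Pi_q$, by paths of length at most $C/\omega$ which avoid $B(0,\frac1{20})$. If $L_0$ is large, a neighborhood of these paths lies in the given shell.

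By Lemma \ref{graph}, we can continue $\Sigma$ from $p$ as a graph over $\Pi_p$ along the first path. This uses at most $C(\omega)$ good balls, and the normal changes by at most $C\eta_1$ in each of them. So the slope and the height of the graph stay below $C(\omega)\eta_1$. The same holds for the second path. The good ball about $y$ thus contains two graphs which are $C(\omega)\eta_1$-close in $C^1$ to $\Pi_p$ and $\Pi_q$, over disks of radius at least $c_0/4$. If $\eta_1$ is small, these graphs cross transversally. This is impossible since $\Sigma$ is embedded.

\smallskip
\emph{Step 2. Untwisting.}
Choose a point of $\Sigma$ on each sphere of radius $e^j\in[a_1,b_1]$. Choose the signs of the normals at these points so that consecutive normals are $\omega$-close, and interpolate. We get a smooth unit vector $n(t)$, constant near $t=a_1$ and $t=b_1$, such that $t|n'(t)|\le C\omega$ and $\nu(p)$ is within $C\omega$ of $\pm n(|p|)$ for $a_1\le|p|\le b_1$.

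Choose coordinates with $n(b_1)=e_3$. Parallel transport along $n$ gives rotations $R(t)$ with
$$R(b_1)=\mathrm{Id},\qquad R(t)n(t)=e_3,\qquad t|R'(t)|\le C\omega .$$
Extend $R$ as a constant on either side of $[a_1,b_1]$, and put $\Phi(x)=R(|x|)x$. This diffeomorphism is isotopic to the identity and preserves $|x|$. On each ball $B(x,c_0|x|)$ its differential is within $C\omega$ of a fixed rotation.

Let $\widehat\Sigma=\Phi(\Sigma)$. There is $\sigma=C\omega$ such that the balls $B(x,c_0|x|/2)$ with $a\le|x|\le b$ are $(\sigma,m)$-good for $\widehat\Sigma$. Moreover, in $U=\{a_1<|x|<b_1\}$ the surface $\widehat\Sigma$ is locally a graph over the $x'$-plane with slope at most $\sigma$. So a path in the $x'$-plane can be lifted to $\widehat\Sigma$ as long as the lift stays in $U$. Also, a piece of one of these good balls which meets $U$ has almost vertical direction, so it meets each vertical line at most once. We require $\sigma\le c_0/10$.

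\smallskip
\emph{Step 3. Moving the disks away from the center.}
Let $(0,0,t)\in\widehat\Sigma$ with $2a_1\le t\le b_1/2$. Lifting rays from this point, we obtain a graph over $D_{b_1/4}$. Indeed the lifts satisfy $|x_3-t|\le\sigma|x'|$, so they stay in $U$. Let $\Sigma^+$ be the union of all these graphs. Define $\Sigma^-$ in the same way from $-b_1/2\le t\le-2a_1$, and let $\Sigma^0=\widehat\Sigma\setminus(\Sigma^+\cup\Sigma^-)$. These three sets are open and closed in $\widehat\Sigma\cap B(0,b_1/4)$. There are at most $Cm$ graphs in $\Sigma^+\cup\Sigma^-$, since all of them meet the segment $\{(b_1/8,0,t)\mid|t|\le3b_1/5\}$, which is covered by $C$ good balls.

We claim that a point $q\in\widehat\Sigma\cap B(0,b_1/4)$ belongs to $\Sigma^+$ if it lies above a graph of $\Sigma^+$, or if $q_3\ge2a_1+\sigma|q'|$. To see this, lift the segment from $q'$ to $0$, starting at $q$. In the first case the lift stays above that graph, by embeddedness. In the second case it stays in $\{x_3\ge2a_1+\sigma|x'|\}$. In both cases it stays in $U\cap B(0,b_1/2)$ and ends on the axis at a height between $2a_1$ and $b_1/2$. This proves the claim. The symmetric statement holds for $\Sigma^-$. In particular
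\begin{equation}\label{cone}
|x_3|\le2a_1+\sigma|x'|\qquad\text{on }\Sigma^0\cap B(0,b_1/4).
\end{equation}

Take a smooth $0\le\chi\le1$ supported in $B(0,b_1/5)$, with $\chi=1$ on $B(0,b_1/8)$ and $|\nabla\chi|\le20/b_1$. For $0\le\tau\le1$, move $\Sigma^\pm$ by the diffeomorphism
$$x\mapsto x\pm\tau\sigma b_1\chi(x)e_3,$$
and keep $\Sigma^0$ fixed. By the claim, the moving graphs meet neither $\Sigma^0$ nor each other. So this is an isotopy. At $\tau=1$ the moved graphs have slope at most $C\sigma$. They miss $B(0,b_2)$, where $b_2=\sigma b_1/2$, because over $D_{b_2}$ the original graphs satisfy $\pm x_3\ge-\sigma b_2$ and those which enter $B(0,b_2)$ are moved by $2b_2$ there.

\smallskip
\emph{Step 4. Enlarging the interior.}
Put $a_2=2a_1/\sigma$ and $L=400L_0^2/\sigma^2$. Then
$$\lambda_*:=\frac{b_2}{100a_2}=\frac b{La}\ge1 .$$
By \eqref{cone}, the part of $\Sigma^0\cap B(0,b_1/4)$ over the annulus $\{a_2\le|x'|\le b_1/8\}$ is a covering of this annulus. Its fibers are ordered by height, so the covering is trivial. It consists of the graphs of functions
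$$u_1<\dots<u_k,\qquad|u_i|\le2\sigma|x'|,\qquad|\nabla u_i|\le\sigma .$$
The $k$ points over a given $x'$ lie in different pieces of one good ball, so $k\le m$.

Let $\zeta(x')$ be a cutoff function with $\zeta=1$ for $|x'|\le b_2/4$, $\zeta=0$ for $|x'|\ge b_2/2$, and $|\nabla\zeta|\le8/b_2$. For $1\le\lambda\le\lambda_*$ put
$$w_i^\lambda(x')=\zeta(x')\,\lambda u_i(x'/\lambda)+(1-\zeta(x'))u_i(x'),\qquad\lambda a_2\le|x'|\le b_1/8 .$$
These functions are strictly ordered, and they satisfy $|w_i^\lambda|\le2\sigma|x'|$ and $|\nabla w_i^\lambda|\le17\sigma$. The set $\Sigma^0\cap B(0,b_2)\cap\{|x'|\le a_2\}$ lies in $B(0,2a_2)$. Dilate it by $\lambda$, and replace the graphs of the $u_i$ by those of the $w_i^\lambda$. This changes the surface only in $B(0,b_2)$, which the moved graphs of Step 3 miss. So we get a smooth family of embedded surfaces. Let $\Sigma'$ be the one with $\lambda=\lambda_*$, and let $T=\lambda_*R(a_1)$.

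In $B(0,b_2/4)$ we have $\Sigma'=\lambda_*\Sigma^0$, and in $B(0,a_1)$ we have $\Sigma^0=R(a_1)\Sigma$. Outside $B(0,b_1)$ nothing has been changed. This proves $(a)$.

For $(b)$, consider the ball $B(x,c_0|x|/2)$. If $|x|\ge2b_1/9$, then $\Sigma'=\widehat\Sigma$ in this ball. Otherwise the moved graphs contribute at most $Cm$ pieces, and the rest of $\Sigma'$ in the ball is
\begin{itemize}
\item a part of $\lambda_*\Sigma^0$, if $b/L\le|x|\le b_2/8$;
\item a part of the $k$ graphs of the $w_i^{\lambda_*}$, if $b_2/8\le|x|\le2b_2$;
\item a part of $\Sigma^0$, if $2b_2\le|x|\le2b_1/9$.
\end{itemize}
In every case the ball is $(C\sigma,Cm)$-good. We choose $\omega$ so that $C\sigma\le\eta$.
\end{proof}

\subsection{Proof of Proposition \ref{estimate}}
In this subsection constants may depend on $\eta$. Take $\eta_1$ and $L$ from Lemma \ref{neck}, and then $P$, $r$ and $\Sigma_1$ from Lemma \ref{smooth}. The number $N$ of points of $P$ is at most $C\Lambda$. We normalize so that $0\in P$ and $\diam P=1$. Then $\Sigma_1\subset B(0,2)$, and $\ell\le8$ on $\Omega=[-4,4]^3$.

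\smallskip
\emph{Step 1. The necks.}
For a proper subset $Q\subset P$ with at least two points, put
$$a_Q=10\diam Q,\qquad b_Q=\tfrac1{10}\dist(Q,P\setminus Q).$$
Call $Q$ a \emph{cluster} if $b_Q\ge La_Q$. In this case fix $x_Q\in Q$, and call $\{a_Q\le|x-x_Q|\le b_Q\}$ the \emph{shell} of $Q$.

If two clusters met and neither contained the other, each would have diameter at least $100L$ times that of the other. So any two clusters are disjoint or nested, and there are at most $N$ of them. If $Q$ and $Q'$ are disjoint, then the balls $B(x_Q,2b_Q)$ and $B(x_{Q'},2b_{Q'})$ are disjoint. If $Q\subsetneq Q'$, then $10b_Q\le\diam Q'$, so $B(x_Q,2b_Q)\subset B(x_{Q'},a_{Q'}/5)$.

On the shell of $Q$ we have $\ell(x)\ge\frac9{10}|x-x_Q|$, so $r(x)\ge c_0|x-x_Q|$ by \eqref{r}. By Lemma \ref{smooth}$(b)$, the connected surface $\Sigma_1$ has points on both sides of the shell. So Lemma \ref{neck} applies to this shell, with $m=C\Lambda$.

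We apply it to all clusters, in order of increasing cardinality. By the inclusions above, each application leaves the hypotheses for the remaining clusters intact. It also preserves, up to a similarity, the conclusions already obtained. Let $\Sigma_2\subset B(0,2)$ be the final surface, and let $h$ be its $(\eta,C\Lambda)$-graphical radius.

Let $\Omega_0$ be the complement of the shells in $\Omega$. After the modifications, $\Omega$ is the union of similar copies of the components of $\Omega_0$ and of at most $N$ shells whose radii have ratio $L$. On each of the latter, $h$ is at least $c_0/2$ times the distance to the center. For $x\in\Omega_0$ and each cluster $Q$, the ball $B(x,r(x))$ lies either inside $B(x_Q,4a_Q)$ or outside $B(x_Q,b_Q/4)$. So this good ball has only been moved by similarities. By scale invariance,
\begin{equation}\label{split}
\int_\Omega h^{-3}dx\le CN\log L+C\int_{\Omega_0}\ell^{-3}dx .
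\end{equation}

\smallskip
\emph{Step 2. The complement of the necks.}
Put $M=100L$. Let $x\in\Omega_0$, $\ell=\ell(x)$ and $Q=P\cap B(x,M\ell)$. We claim that $\diam Q>\ell/M$.

Otherwise $Q\ne P$, because $\ell\le8$. Also $Q$ has at least two points, and all of them are at a distance between $\ell-\ell/M$ and $\ell+\ell/M$ from $x$. Hence $a_Q\le10\ell/M$ and $b_Q\ge(M-2)\ell/10$. So $Q$ is a cluster and $x$ lies in its shell, a contradiction.

Order $P$ as $z_1,z_2,\dots$, where each $z_j$ is a point farthest from $\{z_1,\dots,z_{j-1}\}$. Let $d_j$ be this distance, with $d_1=\infty$. The $d_j$ do not increase, and every point of $P$ is at distance less than $t$ from $\{z_j\mid d_j\ge t\}$. Take $t=\ell/(2M)$, and apply this to two points of $Q$ at distance more than $2t$. We obtain indices $i<j$ with $d_j\ge t$ and $z_i,z_j\in B(x,M\ell+t)$. Since $d_j\le|z_i-z_j|$, it follows that
$$\ell(x)\ge\frac{d_j}{3M},\qquad|x-z_j|\le4M^2d_j .$$
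For each $j\ge2$, the integral of $\ell^{-3}$ over the points satisfying these two inequalities is at most $CM^9$. Thus $\int_{\Omega_0}\ell^{-3}dx\le CN$, and the proposition follows from \eqref{split}. \qed

\section{Proof of the normal form theorem}\label{sec:normal}

Let $\eta$ be a small absolute constant, to be fixed in Step 2. By Proposition \ref{estimate}, we may assume that $\Sigma\subset B(0,2)$ and that its $(\eta,m)$-graphical radius satisfies $\int_{[-4,4]^3}h^{-3}\le C\Lambda$, with $m\le C\Lambda$. We now put $r=10^{-3}h$. Note that $h(x)\le|x|+2$.

The ball $B(x,500r(x))$ is good, and each sheet of $B(x,100r(x))$ lies in one of its pieces. By Lemma \ref{graph}, two points of $B(x,10r(x))$ in the same piece are joined in $\Sigma\cap B(x,30r(x))$. So $\Sigma$ is $r$-tame, and $\mathcal S(x_0)$ has at most $m$ elements for every $x_0$.

\smallskip
\emph{Step 1. The triangulation.}
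Let $\mathcal C$ be a translate of $[-3,3]^3$ by a vector of length less than $\frac12$. We choose it generically, so that no dyadic point of $\mathcal C$ lies on $\Sigma$. Decompose $\mathcal C$ into the maximal dyadic subcubes $\mathcal Q$ with $\diam\mathcal Q\le\frac12\min_{\mathcal Q}r$. By maximality and the Lipschitz bound for $r$,
$$2\diam\mathcal Q\le r\le5\diam\mathcal Q\qquad\text{on }\mathcal Q .$$
So there are at most $C\int_{\mathcal C}r^{-3}\le C\Lambda$ cubes, and the sides of two touching cubes have ratio at most $2$.

Subdivide the edges at all corners of cubes. Cone the boundary of each minimal square face from its center, and then cone the boundary of each cube from its center. The result is a linear triangulation of $\mathcal C$ with at most $C\Lambda$ tetrahedra. Up to similarity, they belong to a fixed finite list. No vertex lies on $\Sigma$.

\smallskip
\emph{Step 2. The isotopy.}
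For $x\in\mathcal C$, let $\beta_v(x)$ be the barycentric coordinates of $x$, and put
$$\pi_{x,\tau}=(1-\tau)\delta_x+\tau\sum_v\beta_v(x)\delta_v .$$
Outside $\mathcal C$ put $\pi_{x,\tau}=\delta_x$. If $\mathcal S(x_0)$ is not empty, then $B(x_0,3r_0)$ lies in the interior of $\mathcal C$. So for $S\in\mathcal S(x_0)$ we have, on $B(x_0,r_0)$,
$$F_S(\cdot,\tau)=(1-\tau)f_S+\tau\tilde f_S,$$
where $\tilde f_S$ is the piecewise linear interpolant of $f_S$.

By Lemma \ref{graph} and the connectedness of $S$, there is a unit vector $n$ with $|\nu-n|\le2\eta$ on $S$. At almost every point of $B(x_0,3r_0)$, the gradient of $f_S$ is the normal at a nearest point of $S$. Hence $f_S-\langle\cdot,n\rangle$ is $2\eta$-Lipschitz on $B(x_0,3r_0)$. This ball contains every tetrahedron meeting $B(x_0,r_0)$. As there are only finitely many shapes of tetrahedra, $\tilde f_S-\langle\cdot,n\rangle$ is $C\eta$-Lipschitz on $B(x_0,r_0)$.

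We fix $\eta$ so that both Lipschitz constants are at most $\frac1{10}$. By Lemma \ref{average}, $\Sigma^*=\Sigma_1$ is isotopic to $\Sigma$.

\smallskip
\emph{Step 3. Normality.}
Let $\Delta$ be a tetrahedron and $x_0\in\Delta$. Then $\Delta\subset B(x_0,r_0)$. By Lemma \ref{average}$(a)$, $\Sigma^*\cap\Delta$ is the disjoint union of the zero sets of the affine functions $\tilde f_S|_\Delta$, for $S\in\mathcal S(x_0)$. There are at most $m$ of these functions, and none of them vanishes at a vertex. This proves Theorem \ref{main}. \qed

\section{Application I: Counting isotopy classes}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $t,m\le C\Lambda$ be the bounds in Theorem \ref{main}. A triangulation with at most $t$ tetrahedra is described combinatorially by a list of at most $t$ quadruples from $4t$ labels. So there are at most $t(4t)^{4t}$ combinatorial types.

A normal surface is determined, up to an isotopy preserving each simplex, by the numbers of points in which it meets the edges \cite{Ma}. This leaves at most $(m+1)^{6t}$ possibilities for each triangulation. If two surfaces have the same data, a piecewise linear homeomorphism of the cubes carries one to the other. It extends to $\R^3$, and an orientation preserving homeomorphism of $\R^3$ is isotopic to the identity. Hence
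$$\mathcal N(\Lambda)\le2t(4t)^{4t}(m+1)^{6t}\le e^{C\Lambda\log\Lambda}.$$

For the lower bound, a two-bridge knot $K$ of crossing number $k$ has a four-strand plat diagram with $k$ crossings. We realize it by stacking copies of finitely many smooth model pieces. This gives a curve of length at most $Ck$ and curvature at most $\frac12$, whose tube of radius $1$ is embedded. The boundary of the tube has area at most $Ck$ and $|A|\le C$. Therefore
\begin{equation}\label{upper}
4W(K)\le E(\text{tube})\le Ck .
\end{equation}
By Ernst and Sumners \cite{ES}, there are at least $c2^k$ two-bridge knots of crossing number $k\ge3$. Inequivalent knots give non-isotopic tori. So $\mathcal N(Ck)\ge c2^k$.
\end{proof}

\begin{rmk}\label{four}
The theorem fails in codimension two, even under pointwise curvature bounds. For odd $k\ge3$ and small $\delta>0$, consider the embedded torus in $\mathbb C^2$ given by
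$$(\theta,\phi)\mapsto\Big(\big(1+\delta\cos\tfrac{k\theta}2\big)e^{i\theta},\ \big(1+\delta\sin\tfrac{k\theta}2\big)e^{i\phi}\Big),\qquad\theta\in\R/4\pi\mathbb Z,\ \phi\in\R/2\pi\mathbb Z .$$
It is obtained by spinning a $(2,k)$ torus knot, lying in an open half-space of $\R^3$, about the boundary plane. By van Kampen's theorem its complement has fundamental group $\langle u,v\mid u^2=v^k\rangle$. These groups are pairwise non-isomorphic, since their quotients by the center are $\mathbb Z_2*\mathbb Z_k$. For each fixed $k$, the torus converges smoothly to a double cover of $S^1\times S^1$ as $\delta\to0$. Thus infinitely many isotopy classes occur with bounded area and bounded $|A|$.
\end{rmk}

\section{Application II: The Willmore energy of knotted tori}\label{sec:knots}

Let $\Sigma$ bound a solid torus with core $K$, and let $W(\Sigma)\le2W(K)$. Then $E(\Sigma)\le8W(K)$. Theorem \ref{main} gives a normal torus $\Sigma^*$ and a triangulation with $t\le CW(K)$ tetrahedra, each containing at most $m\le CW(K)$ normal disks.

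The normal disks cut the tetrahedra into at most $t(m+1)$ convex cells, which meet face to face. Each cell has at most two vertices on each edge of its tetrahedron and no other vertices, so it has at most $12$. We order all vertices, and triangulate each face and each cell by coning from its first vertex. This gives a linear triangulation with no new vertices and with a bounded number of simplices in each cell.

A tetrahedron contains normal disks of at most five types. So all but at most six of its cells lie between two consecutive disks of the same type. We call these the \emph{parallel cells}.

\begin{proof}[Proof of Theorem \ref{knots}]
$1)$ The solid torus bounded by $\Sigma^*$ is now linearly triangulated with at most $Ctm\le CW(K)^2$ simplices. Lackenby \cite{La2} proved that every triangulated solid torus contains a simple closed curve in its $2$-skeleton which meets the interior of each face in at most ten straight arcs, and which becomes a core when a collar is attached to the boundary. This curve is a polygon of type $K$ with at most $CW(K)^2$ edges. In a generic projection two edges cross at most once.

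$2)$ Complete the triangulation to $S^3$ by coning the boundary of the cube to $\infty$. This adds at most $4t$ tetrahedra. The exterior $X$ of the solid torus is then a triangulated manifold whose interior is the hyperbolic manifold $S^3\setminus K$.

We straighten this triangulation. In the universal cover, send each vertex on a boundary component to the parabolic fixed point of that component, and send the interior vertices equivariantly to points of $\mathbb H^3$. The signed volumes of the resulting geodesic simplices, one for each tetrahedron of $X$, add up to $\operatorname{vol}(S^3\setminus K)$; see \cite[Chapter 6]{Th} and \cite{Fr}. Each has absolute value at most the volume $v_3$ of the regular ideal tetrahedron.

All vertices of a parallel cell lie on two disks in $\partial X$, and each disk lifts into a single boundary component. So a simplex in a parallel cell straightens to one with at most two distinct vertices, and it has volume zero. There are at most $Ct$ other simplices. Hence
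$$\operatorname{vol}(S^3\setminus K)\le Ct\le CW(K).$$

$3)$ The standard diagram of $K_n$ is prime, alternating and twist-reduced, with $4n$ crossings and $2n$ twist regions. The knot is hyperbolic, being a two-bridge knot which is not a torus knot. Lackenby \cite{La1} proved that a hyperbolic knot with such a diagram with $d$ twist regions has volume at least $v_3(d-2)/2$. So $\operatorname{vol}(S^3\setminus K_n)\ge v_3(n-1)$. By part $2)$ and $W\ge4\pi$, we get $W(K_n)\ge cn$. The upper bound is \eqref{upper}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BEG} M. Bern, D. Eppstein and J. Gilbert, \emph{Provably good mesh generation}, J. Comput. System Sci. 48 (1994), 384--409.
\bibitem{BZ} Y. Bi and J. Zhou, \emph{Bi-Lipschitz regularity of 2-varifolds with the critical Allard condition}, arXiv:2212.03043.
\bibitem{CL} J. Chen and Y. Li, \emph{Bubble tree of branched conformal mappings and applications to the Willmore functional}, Amer. J. Math. 136 (2014), 1107--1154.
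\bibitem{ES} C. Ernst and D. W. Sumners, \emph{The growth of the number of prime knots}, Math. Proc. Cambridge Philos. Soc. 102 (1987), 303--315.
\bibitem{Fr} S. Francaviglia, \emph{Hyperbolic volume of representations of fundamental groups of cusped 3-manifolds}, Int. Math. Res. Not. (2004), no. 9, 425--459.
\bibitem{FHW} M. Freedman, Z.-X. He and Z. Wang, \emph{M\"obius energy of knots and unknots}, Ann. of Math. 139 (1994), 1--50.
\bibitem{KSM} S. Kolasi\'nski, P. Strzelecki and H. von der Mosel, \emph{Compactness and isotopy finiteness for submanifolds with uniformly bounded geometric curvature energies}, Comm. Anal. Geom. 26 (2018), 1251--1316.
\bibitem{KM} N. Kuiper and W. Meeks, \emph{Total curvature for knotted surfaces}, Invent. Math. 77 (1984), 25--69.
\bibitem{KL} E. Kuwert and Y. Li, \emph{$W^{2,2}$-conformal immersions of a closed Riemann surface into $\R^n$}, Comm. Anal. Geom. 20 (2012), 313--340.
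\bibitem{KS} E. Kuwert and R. Sch\"atzle, \emph{Closed surfaces with bounds on their Willmore energy}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 11 (2012), 605--634.
\bibitem{La1} M. Lackenby, \emph{The volume of hyperbolic alternating link complements}, Proc. London Math. Soc. 88 (2004), 204--224.
\bibitem{La2} M. Lackenby, \emph{Core curves of triangulated solid tori}, Trans. Amer. Math. Soc. 366 (2014), 6027--6050.
\bibitem{L} J. Langer, \emph{A compactness theorem for surfaces with $L_p$-bounded second fundamental form}, Math. Ann. 270 (1985), 223--234.
\bibitem{LR} R. Langevin and H. Rosenberg, \emph{On curvature integrals and knots}, Topology 15 (1976), 405--416.
\bibitem{Ma} S. Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, Springer, 2003.
\bibitem{MBO} B. Merriman, J. Bence and S. Osher, \emph{Motion of multiple junctions: a level set approach}, J. Comput. Phys. 112 (1994), 334--363.
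\bibitem{MPS} G. Miller, T. Phillips and D. Sheehy, \emph{Linear-size meshes}, Proc. 20th Canadian Conference on Computational Geometry, 2008.
\bibitem{MS} S. M\"uller and V. \v Sver\'ak, \emph{On surfaces of finite total curvature}, J. Differential Geom. 42 (1995), 229--258.
\bibitem{Ru} J. Ruppert, \emph{A Delaunay refinement algorithm for quality 2-dimensional mesh generation}, J. Algorithms 18 (1995), 548--585.
\bibitem{Si} L. Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. 1 (1993), 281--326.
\bibitem{SZ} J. Sun and J. Zhou, \emph{A Gromov-Hausdorff convergence theorem of surfaces in $\R^n$ with small total curvature}, arXiv preprint, April 2019.
\bibitem{Th} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.
\bibitem{To} T. Toro, \emph{Surfaces with generalized second fundamental form in $L^2$ are Lipschitz manifolds}, J. Differential Geom. 39 (1994), 37--77.
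\end{thebibliography}
\end{document}
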